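# A SHORT PROOF OF THE EFFICIENCY OF SUBSTITUTION ESTIMATORS OF BANACH PARAMETERS

Claude

*Autonomous unpublished manuscript*

Klaassen and Putter (2005) proved that in a semiparametric model the following two ingredients may be combined, by substitution and sample splitting, into an efficient estimator of the Banach parameter:

(a) an efficient estimator of the Euclidean parameter;

(b) an estimator of the Banach parameter that is efficient when the Euclidean parameter is given.

We give a short, self-contained proof of this theorem at full strength. We add to the estimator in (b) a linear correction that removes its first-order dependence on the Euclidean parameter. This correction changes sign when the two halves of the sample are interchanged, so it drops out of the split-sample estimator. The same device yields the results for adaptive models and for substitution without splitting.

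**1. Introduction.** A fitted regression line says little about a future response unless the error distribution is estimated too. If the regression parameter were given, the errors could be recovered and used for this purpose. Since it is not, one estimates it and works with residuals. Klaassen and Putter (2005), henceforth KP, showed in great generality that such two-step procedures lose nothing asymptotically, provided each step is efficient.

To be specific, let $X_1,\dots,X_n$ be i.i.d. with distribution in

$$\mathcal P=\{P_{\theta,G}:\theta\in\Theta,\ G\in\mathcal G\},\tag{1.1}$$

where $\Theta\subset\mathbb R^k$ is open and $\mathcal G$ is a subset of a Hilbert space $\mathcal H$. The target is $\nu=\tilde\nu(G)$, an element of a Banach space $\mathcal B$. Suppose that $\hat\theta_n$ estimates $\theta$ efficiently in $\mathcal P$, and that $\hat\nu_{\theta,n}$ estimates $\nu$ efficiently in the submodel $\mathcal P_2(\theta)$ in which $\theta$ is known. On each half of the sample compute $\hat\nu_{\theta,\cdot}$, with $\theta$ estimated from the other half, and average the results. The main theorem of KP, their Theorem 5.1, asserts that this average is efficient in $\mathcal P$.

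Our proof runs as follows. Fix $b^*$ in the dual space $\mathcal B^*$, let $c$ be the local slope of $\theta\mapsto b^*\hat\nu_{\theta,n}$, and consider

$$V_n(\theta)=b^*(\hat\nu_{\theta,n}-\nu)+c\,(\hat\theta_n-\theta).\tag{1.2}$$

This quantity is used in the proof only, so it does not matter that $c$ is unknown.

1. To first order, $V_n(\theta)$ is the average of the efficient influence function, whatever nearby value of $\theta$ is used.
2. Hence an independent estimator may be inserted for $\theta$ without effect.
3. If each half of the sample receives the estimator from the other half, the two corrections in (1.2) are opposite and cancel.

KP expand each half-sample statistic around one moving parameter value while evaluating it at a second one, and then recombine the resulting triangular arrays. They recognize the limit as efficient through results of van der Vaart (1991) on differentiable functionals and adjoint equations. Here the recombination is replaced by the exact identity (2.10), and efficiency is read off from the two inner products in (3.3). The only limit theorem we need is the $\sqrt n$-consistency of a sample mean.

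The theorem is due to KP, and the tools are classical. Corrections like (1.2) go back to Neyman (1959). Splitting a sample and exchanging the roles of the parts is as in Schick (1986) and Klaassen (1987). Lemma 2.1 is the usual conditioning argument, which KP use as well; compare Lemma 6.1 of Chernozhukov et al. (2018). The formula for the efficient influence function is from Begun, Hall, Huang and Wellner (1983) and van der Vaart (1991), and we check it in the textbook manner of van der Vaart (1998), Chapter 25. The closest other work is Müller, Schick and Wefelmeyer (2001), on substitution in models for stochastic processes. What we add is the observation that the split-sample estimator is already, in effect, corrected. This reduces the general theorem to the easy case in which the slope vanishes. We do not know of an earlier proof along these lines.

Section 2 treats asymptotic linearity and Section 3 the efficient influence function. Section 4 combines them into the main theorem, and Section 5 gives an example.

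**2. Asymptotic linearity under substitution.** No model is needed in this section. Let $X_1,X_2,\dots$ be i.i.d. with distribution $P$, fix $\theta_0\in\Theta$ and $\kappa\in\mathbb R$, and write $\mathbb P_nf=n^{-1}\sum_{i=1}^nf(X_i)$.

DEFINITION 2.1. A deterministic sequence $\{\theta_n\}$ is *local* if $\sqrt n(\theta_n-\theta_0)$ is bounded. A random sequence $T_n$ is *$\sqrt n$-consistent* if $\sqrt n(T_n-\theta_0)$ is bounded in probability. We write $A_n\approx B_n$ if $\sqrt n(A_n-B_n)\to0$ in probability.

Let $\hat\theta_n$ be an $\mathbb R^k$-valued statistic, and let $\hat\kappa_{\theta,n}$ be a real, jointly measurable function of $(X_1,\dots,X_n,\theta)$, set equal to $0$ for $\theta\notin\Theta$. For $\theta$ near $\theta_0$, let $\psi_\theta$ and $\tilde l_\theta$ be measurable functions with values in $\mathbb R$ and $\mathbb R^k$, respectively, and let $c_\theta$ be a row $k$-vector. We put $c=c_{\theta_0}$ and assume that $\tilde l_{\theta_0}$ has mean zero and finite second moments under $P$. Our conditions are that, for every local sequence,

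$$\hat\kappa_{\theta_n,n}-\kappa\approx\mathbb P_n\psi_{\theta_n},\tag{2.1}$$

$$\mathbb P_n\psi_{\theta_n}\approx\mathbb P_n\psi_{\theta_0}+c\,(\theta_n-\theta_0),\tag{2.2}$$

$$\hat\theta_n-\theta_n\approx\mathbb P_n\tilde l_{\theta_n},\tag{2.3}$$

$$c_{\theta_n}\to c.\tag{2.4}$$

By (2.3) with $\theta_n=\theta_0$ and Chebyshev's inequality, $\hat\theta_n$ is $\sqrt n$-consistent.

Split the indices into $J=\{1,\dots,\lambda_n\}$ and $K=\{\lambda_n+1,\dots,n\}$, and put $w=w_n=\lambda_n/n$. A subscript $J$ or $K$ in place of $n$ means that a quantity is computed from that block alone. The split-sample estimator is

$$\hat\kappa_n=w\,\hat\kappa_{\hat\theta_K,J}+(1-w)\,\hat\kappa_{\hat\theta_J,K}.\tag{2.5}$$

LEMMA 2.1. *Let $R_n(\theta)$ be a jointly measurable function of $(X_1,\dots,X_n,\theta)$ with $R_n(\theta_n)\approx0$ for every local sequence. Suppose that $\hat\theta_n$ is $\sqrt n$-consistent and*

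$$0<\liminf w_n\le\limsup w_n<1.\tag{2.6}$$

*Then $R_J(\hat\theta_K)\approx0$ and $R_K(\hat\theta_J)\approx0$.*

PROOF. Fix $\varepsilon,M>0$ and let $\rho_m$ be the supremum of $P(\sqrt m|R_m(\theta)|>\varepsilon)$ over $\sqrt m|\theta-\theta_0|\le M$. Points that attain it to within $1/m$ form a local sequence, so $\rho_m\to0$. As the blocks are independent, Fubini's theorem gives, with $m=\lambda_n$,

$$P\big(\sqrt m\,|R_J(\hat\theta_K)|>\varepsilon\big)\le P\big(\sqrt m\,|\hat\theta_K-\theta_0|>M\big)+\rho_m.$$

By (2.6), both block sizes are of exact order $n$. Letting $n\to\infty$ and then $M\to\infty$ therefore proves the first claim. The second is symmetric. □

THEOREM 2.1. *Assume* (2.1)–(2.4) *and $w_n\to1/2$, and put $\varphi_\theta=\psi_\theta+c_\theta\tilde l_\theta$. Then, for every local sequence,*

$$\hat\kappa_n-\kappa\approx\mathbb P_n\varphi_{\theta_n}.\tag{2.7}$$

PROOF. Let $V_n(\theta)=\hat\kappa_{\theta,n}-\kappa+c\,(\hat\theta_n-\theta)$. By (2.1), (2.2), and (2.3) at $\theta_0$, every local sequence satisfies

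$$V_n(\theta_n)\approx\mathbb P_n\psi_{\theta_0}+c\,(\hat\theta_n-\theta_0)\approx\mathbb P_n\varphi_{\theta_0}.\tag{2.8}$$

So Lemma 2.1 applies to $R_n(\theta)=V_n(\theta)-\mathbb P_n\varphi_{\theta_0}$ and yields

$$wV_J(\hat\theta_K)+(1-w)V_K(\hat\theta_J)\approx w\,\mathbb P_J\varphi_{\theta_0}+(1-w)\,\mathbb P_K\varphi_{\theta_0}=\mathbb P_n\varphi_{\theta_0}.\tag{2.9}$$

The corrections in $V_J(\hat\theta_K)$ and $V_K(\hat\theta_J)$ are $c\,(\hat\theta_J-\hat\theta_K)$ and its negative. Hence we have the identity

$$\hat\kappa_n-\kappa=wV_J(\hat\theta_K)+(1-w)V_K(\hat\theta_J)+(1-2w)\,c\,(\hat\theta_J-\hat\theta_K).\tag{2.10}$$

Its last term is $o(1)O_P(n^{-1/2})$. Thus (2.9) and (2.8) give

$$\hat\kappa_n-\kappa\approx\mathbb P_n\varphi_{\theta_0}\approx V_n(\theta_n).\tag{2.11}$$

Finally, since $\hat\theta_n-\theta_n=O_P(n^{-1/2})$, condition (2.4) allows us to replace $c$ by $c_{\theta_n}$ in $V_n(\theta_n)$. Then (2.1) and (2.3) give $V_n(\theta_n)\approx\mathbb P_n\varphi_{\theta_n}$. □

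If the slope vanishes, there is nothing to cancel.

COROLLARY 2.1. *Assume* (2.1), (2.2) *with $c=0$, and* (2.6), *and let $\hat\theta_n$ be $\sqrt n$-consistent. Then $\hat\kappa_n-\kappa\approx\mathbb P_n\psi_{\theta_n}$ for every local sequence.*

PROOF. Now $V_n(\theta)=\hat\kappa_{\theta,n}-\kappa$ and $\varphi_{\theta_0}=\psi_{\theta_0}$. So (2.8) follows from (2.1) and (2.2) alone, and the last term of (2.10) is zero. Hence (2.11) holds, and (2.1) completes the proof. □

Splitting may be avoided under the following condition of KP: for all $\delta,\varepsilon,M>0$ there is an $r>0$ such that, for all large $n$,

$$P\Big(\sup_{\sqrt n|\theta-\theta_0|\le M,\ \sqrt n|\theta-\theta'|\le r}\sqrt n\,|\hat\kappa_{\theta,n}-\hat\kappa_{\theta',n}|\ge\varepsilon\Big)\le\delta.\tag{2.12}$$

THEOREM 2.2. *Under* (2.12), *Theorem 2.1 and Corollary 2.1 remain true with $\hat\kappa_{\hat\theta_n,n}$ in place of $\hat\kappa_n$.*

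PROOF. The correction vanishes at $\theta=\hat\theta_n$, so $V_n(\hat\theta_n)=\hat\kappa_{\hat\theta_n,n}-\kappa$. In view of (2.11), it suffices to prove $R_n(\hat\theta_n)\approx0$, with $R_n$ as in the proof of Theorem 2.1.

We use a finite grid, as do KP following Le Cam (1956). Given $\delta,\varepsilon>0$, choose $M$ with $P(\sqrt n|\hat\theta_n-\theta_0|>M)\le\delta$ for large $n$. Take $r\le\varepsilon$ as in (2.12) and a finite $r$-net $\{z_j\}$ of the ball $\{|z|\le M\}$. For large $n$, outside an event of probability at most $2\delta$,

$$\sqrt n\,|R_n(\hat\theta_n)|\le\max_j\sqrt n\,|R_n(\theta_0+z_j/\sqrt n)|+(1+|c|)\varepsilon.$$

The maximum tends to zero in probability by (2.8), and $\delta$ and $\varepsilon$ are arbitrary. □

REMARK 2.1. In their Theorems 2.1 and 2.2, KP allow a continuously differentiable target $\kappa(\theta)$. This is covered too, because we have not required $\psi_\theta$ to be centered. Apply our theorems, coordinate by coordinate, with $\kappa(\theta_0)$, $\psi_\theta+\kappa(\theta)-\kappa(\theta_0)$ and $c_\theta+\kappa'(\theta)$ in the roles of $\kappa$, $\psi_\theta$ and $c_\theta$.

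**3. The efficient influence function.** We return to the model (1.1). Fix $(\theta,G)$ and let $E$ denote expectation under $P_{\theta,G}$. Let $L_2^0$ be the space of square integrable functions with mean zero under this distribution. Choose a nonempty collection of paths $G_\eta=G+\eta h+o(\eta)$ in $\mathcal G$, and let $\dot{\mathcal G}\subset\mathcal H$ be the closed linear span of their tangents $h$. We make four assumptions, the last of which concerns a given $b^*\in\mathcal B^*$.

(i) There is a bounded linear map $\dot{\tilde\nu}:\dot{\mathcal G}\to\mathcal B$ such that $\tilde\nu(G_\eta)=\tilde\nu(G)+\eta\,\dot{\tilde\nu}h+o(\eta)$ along each path.

(ii) The model is Hellinger differentiable. That is, there are $\dot l_1\in(L_2^0)^k$ and a bounded linear map $\dot l_2:\dot{\mathcal G}\to L_2^0$ with the following property. For each $\zeta\in\mathbb R^k$ and each path, the root densities $s_\eta$ of $P_{\theta+\eta\zeta,G_\eta}$ with respect to a dominating measure $\mu$ satisfy $s_\eta=s_0+\frac12\eta ts_0+o(\eta)$ in $L_2(\mu)$, where

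$$t=\dot l_1^\top\zeta+\dot l_2h.\tag{3.1}$$

The tangent space $\dot{\mathcal P}$ is the closed linear span of these $t$, and $\dot{\mathcal P}_2$ is that of the $t$ with $\zeta=0$. Thus $\dot{\mathcal P}_2$ contains the range of $\dot l_2$, while $\dot{\mathcal P}$ contains $\dot{\mathcal P}_2$ and the components of $\dot l_1$. Let $l_1^*=\dot l_1-\Pi(\dot l_1\mid\dot{\mathcal P}_2)$, with $\Pi$ denoting componentwise orthogonal projection.

(iii) The matrix $I_*=El_1^*l_1^{*\top}$ is nonsingular.

(iv) The element $\dot{\tilde\nu}_{b^*}\in\dot{\mathcal G}$ that represents the functional $b^*\circ\dot{\tilde\nu}$ equals $\dot l_2^\top\dot l_2a$ for some $a\in\dot{\mathcal G}$. Here $\dot l_2^\top$ is the adjoint of $\dot l_2$.

We put

$$\psi_\theta=\dot l_2a,\qquad\tilde l_\theta=I_*^{-1}l_1^*,\qquad c_\theta=-E\psi_\theta\dot l_1^\top,\qquad\varphi_\theta=\psi_\theta+c_\theta\tilde l_\theta.\tag{3.2}$$

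The choice of $a$ is immaterial, since $\dot l_2^\top\dot l_2$ and $\dot l_2$ have the same null space. In the notation of KP, $\psi_\theta=\dot l_2(\dot l_2^\top\dot l_2)^-\dot{\tilde\nu}_{b^*}$.

DEFINITION 3.1. A function $f\in\dot{\mathcal P}$ is the *efficient influence function* of a real parameter in $\mathcal P$ if, along each path $P_{\theta+\eta\zeta,G_\eta}$, the derivative of the parameter at $\eta=0$ equals $Eft$. For the submodel $\mathcal P_2(\theta)$, take $f\in\dot{\mathcal P}_2$ and $\zeta=0$. Vector parameters are treated componentwise.

There is at most one such $f$, because the $t$ span a dense subspace of the tangent space. As in KP, an estimator is called efficient if it is asymptotically linear in this function. The convolution theorem justifies the name [see Bickel, Klaassen, Ritov and Wellner (1993)], but we shall not use it.

PROPOSITION 3.1. *Under* (i)–(iv), *the efficient influence functions of $b^*\nu$ in $\mathcal P_2(\theta)$, of $\theta$ in $\mathcal P$, and of $b^*\nu$ in $\mathcal P$ are $\psi_\theta$, $\tilde l_\theta$ and $\varphi_\theta$, respectively.*

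PROOF. By construction, these functions lie in the required tangent spaces. By (iv), $E\psi_\theta\,\dot l_2h=\langle\dot l_2^\top\dot l_2a,h\rangle_{\mathcal H}=b^*\dot{\tilde\nu}h$. Since $l_1^*$ is orthogonal to both $\dot l_2h$ and $\dot l_1-l_1^*$, we have $El_1^*t=I_*\zeta$. So, for $t$ as in (3.1),

$$E\psi_\theta t=b^*\dot{\tilde\nu}h-c_\theta\zeta,\qquad E\tilde l_\theta t=\zeta.\tag{3.3}$$

The first equation with $\zeta=0$ is the first claim, and the second equation is the second claim. Together they give $E\varphi_\theta t=b^*\dot{\tilde\nu}h$, which by (i) is the third. □

REMARK 3.1. If (iv) holds for all $b^*\in\mathcal B^*$, then $\nu$ is also pathwise differentiable as a $\mathcal B$-valued map on $\mathcal P$. Indeed, the proof shows that $b^*\dot{\tilde\nu}h=E\varphi_\theta t$ for all $\zeta\in\mathbb R^k$, $h\in\dot{\mathcal G}$ and $b^*$, with $\varphi_\theta$ depending on $b^*$. So $t\mapsto\dot{\tilde\nu}h$ is well defined by the Hahn–Banach theorem and bounded by the uniform boundedness principle, and it extends to $\dot{\mathcal P}$. This standard fact is not needed below.

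**4. Efficiency for Banach parameters.** Fix $\theta_0$, $G$ and a set $\mathcal B_0^*\subset\mathcal B^*$, and take $P=P_{\theta_0,G}$ in Section 2. Throughout this section, (i)–(iv) are assumed for $\theta$ near $\theta_0$ and for each $b^*\in\mathcal B_0^*$. Away from $\theta_0$ they serve only to define and interpret the quantities (3.2), whose dependence on $b^*$ we suppress.

Let $\hat\nu_{\theta,n}$ be $\mathcal B$-valued, with $b^*\hat\nu_{\theta,n}$ jointly measurable in the data and $\theta$ for each $b^*\in\mathcal B_0^*$, and define

$$\hat\nu_n=w\,\hat\nu_{\hat\theta_K,J}+(1-w)\,\hat\nu_{\hat\theta_J,K}.\tag{4.1}$$

We can now state the main theorem.

THEOREM 4.1 (Klaassen and Putter). *Let $\lambda_n/n\to1/2$, and suppose the following for every $b^*\in\mathcal B_0^*$ and every local sequence.*

(a) *The estimator $\hat\theta_n$ is efficient in $\mathcal P$, that is, $\hat\theta_n-\theta_n\approx\mathbb P_n\tilde l_{\theta_n}$.*

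(b) *The estimator $\hat\nu_{\theta,n}$ is locally submodel efficient, that is, $b^*(\hat\nu_{\theta_n,n}-\tilde\nu(G))\approx\mathbb P_n\psi_{\theta_n}$.*

(c) *The smoothness conditions* (2.2) *and* (2.4) *hold.*

*Then $\hat\nu_n$ is $\mathcal B_0^*$-weakly efficient in $\mathcal P$ at $P_{\theta_0,G}$. That is, for every $b^*\in\mathcal B_0^*$ and every local sequence,*

$$\sqrt n\,\Big|b^*(\hat\nu_n-\tilde\nu(G))-\frac1n\sum_{i=1}^n\big[\psi_{\theta_n}(X_i)+c_{\theta_n}I_*^{-1}(\theta_n)\,l_1^*(\theta_n)(X_i)\big]\Big|\to0\tag{4.2}$$

*in $P_{\theta_0,G}$-probability, and the function in square brackets is the efficient influence function of $b^*\nu$ in $\mathcal P$ at $P_{\theta_n,G}$.*

PROOF. Take $\hat\kappa_{\theta,n}=b^*\hat\nu_{\theta,n}$ and $\kappa=b^*\tilde\nu(G)$, so that $\hat\kappa_n=b^*\hat\nu_n$. Then (a)–(c) are (2.1)–(2.4), and (4.2) is (2.7). Proposition 3.1 identifies the influence function. □

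COROLLARY 4.1 (Adaptive models). *Suppose that $\dot l_1\perp\dot{\mathcal P}_2$ at $\theta_0$, that $\hat\theta_n$ is $\sqrt n$-consistent, and that* (2.6) *holds. For every $b^*\in\mathcal B_0^*$ and every local sequence, assume* (b) *and $\mathbb P_n\psi_{\theta_n}\approx\mathbb P_n\psi_{\theta_0}$. Then*

$$b^*(\hat\nu_n-\tilde\nu(G))\approx\mathbb P_n\psi_{\theta_n},\tag{4.3}$$

*and $\psi_{\theta_0}$ is the efficient influence function in $\mathcal P$ at $P_{\theta_0,G}$.*

PROOF. Since $\psi_{\theta_0}\in\dot{\mathcal P}_2$, we have $c=0$. Apply Corollary 2.1 and Proposition 3.1. □

THEOREM 4.2. *If $b^*\in\mathcal B_0^*$ is such that $b^*\hat\nu_{\theta,n}$ satisfies* (2.12), *then for this $b^*$ the conclusions of Theorem 4.1 and Corollary 4.1 also hold with $\hat\nu_{\hat\theta_n,n}$ in place of $\hat\nu_n$.*

PROOF. Apply Theorem 2.2 to $\hat\kappa_{\theta,n}=b^*\hat\nu_{\theta,n}$. □

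In an adaptive model, (4.2) and (4.3) are equivalent whenever (2.4) holds and some estimator satisfies (a), for then $c_{\theta_n}\to0$ and $\mathbb P_n\tilde l_{\theta_n}=O_P(n^{-1/2})$.

REMARK 4.1. These three results are Theorem 5.1, Corollary 5.1 and Theorem 5.2 of KP. In their numbering:

- (i)–(iii) are among the conditions of their Proposition 4.1, and (iv) is their (4.15).
- (a) is their (2.2) with the efficient influence function, which is the sense in which their proof uses efficiency of $\hat\theta_n$.
- (b) is their (5.1), and (c) is their (5.5)–(5.6) for $h=\dot{\tilde\nu}_{b^*}$.
- Our conclusion (4.2) is their (5.10).

We have not used their assumptions that the tangent set of $\mathcal G$ is closed and linear, that the score for $\theta$ is continuous, or that (5.5)–(5.6) hold for other $h$.

REMARK 4.2. Condition (2.4), and condition (a) for nonconstant sequences, enter only after (2.11). Without them we still obtain $b^*(\hat\nu_n-\tilde\nu(G))\approx\mathbb P_n\varphi_{\theta_0}$, which is efficiency at $P_{\theta_0,G}$ in the usual pointwise sense.

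**5. An example.** In the following model the expansions of Section 2 are exact.

EXAMPLE 5.1 (Correlated normal means). Let $X=(Y,Z)$ be bivariate normal with mean $(\theta,\kappa)$, unit variances and known correlation $\rho$, where $0<|\rho|<1$. Here $G$ is identified with $\kappa$. The two efficient estimators are $\hat\theta_n=\bar Y_n$ and $\hat\kappa_{\theta,n}=\bar Z_n-\rho(\bar Y_n-\theta)$, and the slope is $c=\rho$. Thus $V_n(\theta)=\bar Z_n-\kappa$ for every $\theta$, and (2.10) reads

$$\hat\kappa_n=\bar Z_n+(1-2w)\rho\,(\bar Y_J-\bar Y_K).$$

The two terms are uncorrelated, whence

$$n\operatorname{var}\hat\kappa_n=1+\frac{\rho^2(1-2w)^2}{w(1-w)}.$$

The information bound is $1$, so the condition $w_n\to1/2$ cannot be dropped from Theorem 4.1.

Next, add the indicator $\mathbf 1_{[\theta=\bar Y_n]}$ to $\hat\kappa_{\theta,n}$. For each fixed $\theta$ it vanishes almost surely, so all conditions of Theorem 4.1 remain true. Direct substitution now produces the inconsistent estimator $\bar Z_n+1$. Hence sample splitting cannot be omitted without a further condition such as (2.12).

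## REFERENCES

BEGUN, J. M., HALL, W. J., HUANG, W.-M. and WELLNER, J. A. (1983). Information and asymptotic efficiency in parametric-nonparametric models. *Ann. Statist.* **11** 432–452.

BICKEL, P. J., KLAASSEN, C. A. J., RITOV, Y. and WELLNER, J. A. (1993). *Efficient and Adaptive Estimation for Semiparametric Models*. Johns Hopkins Univ. Press, Baltimore.

CHERNOZHUKOV, V., CHETVERIKOV, D., DEMIRER, M., DUFLO, E., HANSEN, C., NEWEY, W. and ROBINS, J. (2018). Double/debiased machine learning for treatment and structural parameters. *Econom. J.* **21** C1–C68.

KLAASSEN, C. A. J. (1987). Consistent estimation of the influence function of locally asymptotically linear estimators. *Ann. Statist.* **15** 1548–1562.

KLAASSEN, C. A. J. and PUTTER, H. (2005). Efficient estimation of Banach parameters in semiparametric models. *Ann. Statist.* **33** 307–346.

LE CAM, L. (1956). On the asymptotic theory of estimation and testing hypotheses. *Proc. Third Berkeley Symp. Math. Statist. Probab.* **1** 129–156. Univ. California Press, Berkeley.

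MÜLLER, U. U., SCHICK, A. and WEFELMEYER, W. (2001). Plug-in estimators in semiparametric stochastic process models. In *Selected Proc. Symposium on Inference for Stochastic Processes* (I. V. Basawa, C. C. Heyde and R. L. Taylor, eds.) 213–234. IMS, Beachwood, OH.

NEYMAN, J. (1959). Optimal asymptotic tests of composite statistical hypotheses. In *Probability and Statistics: The Harald Cramér Volume* (U. Grenander, ed.). Wiley, New York.

SCHICK, A. (1986). On asymptotically efficient estimation in semiparametric models. *Ann. Statist.* **14** 1139–1151.

VAN DER VAART, A. W. (1991). On differentiable functionals. *Ann. Statist.* **19** 178–204.

VAN DER VAART, A. W. (1998). *Asymptotic Statistics*. Cambridge Univ. Press.
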